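\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prp}{Proposition}
\newtheorem{dfn}{Definition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Eq}{\mathcal{E}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Sol}{\mathscr{S}}
\newcommand{\Dat}{\mathscr{D}}

\begin{document}

\title{Causal Poisson Brackets and the Action Principle\\ in Classical Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The Peierls--De\,Witt bracket is accepted as the Poisson bracket of classical field theory largely because it is covariant and makes spacelike separated observables commute. We prove a converse. Consider a quasilinear hyperbolic system of second order in at least three space-time dimensions, subject to a mild condition on its characteristics and not assumed to be variational. Suppose its space of solutions carries a nondegenerate Poisson bracket obeying Einstein causality. Then this bracket necessarily depends locally on the fields. If the fields are scalars and the equations and the bracket are Poincar\'e invariant, the equations come locally from a first order lagrangian, and the bracket is its Peierls--De\,Witt bracket. The same holds on curved space-times, without any symmetry, for genuinely nonlinear systems, for self-interacting Klein--Gordon fields and for wave maps with nondegenerate target curvature. Under an irreducibility condition, the bracket is unique up to a constant factor.
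\end{abstract}

\section{Introduction}

The construction of a Poisson bracket directly on the space of solutions of a field theory goes back to Peierls~\cite{Pe} and was developed by De\,Witt~\cite{DW}; for modern treatments, see~\cite{Kh2,BFR}. Its place in geometric field theory is by now understood. Forger and Romero~\cite{FR} showed that it is the bracket of the symplectic form which covariant phase space inherits from multiphase space. Forger and Salles~\cite{FS} then showed that the multisymplectic bracket of hamiltonian $(n-1)$-forms is its restriction to a special class of functionals.

Behind this work lies the view, stated at the beginning of~\cite{FS}, that a hamiltonian formalism for fields must respect two principles, covariance and locality. The Peierls--De\,Witt bracket respects both. But this does not tell us whether it is the only bracket that does. Nor does it tell us whether the lagrangian, from which the whole multisymplectic apparatus is built, is needed at all. These are the questions addressed here.

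In mechanics, their counterpart is Wigner's question whether the equations of motion determine the commutation relations~\cite{Wi}. They do not, since any Poisson structure on the initial data can be carried along by the flow. If one \emph{postulates} that the coordinates commute at equal times, a lagrangian does exist: this is the content of Feynman's argument~\cite{Dy} as completed by Hojman and Shepley~\cite{HS}; see also Henneaux~\cite{He1}.

In field theory, the results known to us start by prescribing the form of the structure. Arnowitt and Deser~\cite{AD} obtain uniqueness of equal-time commutators which are assumed to commute with translations. Henneaux~\cite{He2} studies the existence and ambiguity of lagrangians for given field equations. Bridges, Hydon and Lawson~\cite{BHL} and Khavkine~\cite{Kh1} start from a presymplectic current which is a local function of the fields, and construct a lagrangian whose equations follow from the given ones but may be weaker. The theories of hamiltonian operators~\cite{KKVV} and of Lagrange anchors~\cite{KLS} also take local dependence on the fields as part of the definition. Moreover, Sharapov~\cite{Sh} has used Lagrange anchors to construct brackets of Peierls type for non-lagrangian equations, so a converse to Peierls' construction cannot hold unconditionally.

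Our starting point is a hyperbolic system
\begin{equation}\label{eq:E}
 \Eq(\phi)~\equiv~A^{\mu\nu}(x,\phi,\partial\phi)\,\partial_\mu\partial_\nu\phi+b(x,\phi,\partial\phi)~=~0
\end{equation}
for $N$ fields in $n\geq3$ dimensions, with matrix coefficients $A^{\mu\nu}$. We impose a condition on its characteristics which holds, in particular, for all normally hyperbolic systems. On its space of solutions we consider any smooth nondegenerate Poisson bracket such that
\[
 \{\phi^i(x),\phi^j(x')\}~=~0\qquad\mbox{for spacelike separated $x,x'$}.
\]
The bracket may depend on the solution in a nonlocal way, and no bound is placed on its singularity at $x=x'$. We prove the following.
\begin{itemize}
\item The equal-time brackets are automatically local functions of the fields and finitely many of their derivatives (Theorem~\ref{thm:local}).
\item If the fields are scalars and both the equations and the bracket are Poincar\'e invariant, then \emph{the equations come from a first order lagrangian and the bracket is its Peierls--De\,Witt bracket} (Theorem~\ref{thm:main}). The lagrangian is obtained locally on the jet bundle.
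\item The same conclusion holds without any invariance if the fields interact in one of three ways: through a genuinely nonlinear principal part, through a nonlinear force such as that of the $\phi^4$ model, or through the curvature of a target manifold.
\item In all these cases, the bracket of an irreducible system is unique up to a locally constant factor (Theorem~\ref{thm:unique}).
\end{itemize}
No perturbation expansion or analyticity is used. Examples show that causality alone does not suffice: some assumption of covariance or interaction is needed.

The proof rests on the fact that, for $n\geq3$, conservation of a causal bracket in time is an overdetermined condition of finite type. Together with the Jacobi identity, and the possibility of going around an obstacle in space, this gives local dependence on the fields. The leading coefficient of the bracket then obeys a linear differential inequality in the field gradient, so it is enough to show that it vanishes for a single value of the gradient. This follows either from boost invariance or from the resonance of three collinear waves.

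The paper is organized as follows. Sections~2 and~3 fix the class of field equations and the notion of a causal bracket. Section~4 contains the symbol calculus and the finite type property, and Section~5 the proof of locality in the fields. In Section~6 we determine the order of the bracket. In Section~7 we construct the variational principle, state the main theorems and discuss their hypotheses. Section~8 lists consequences and open problems.

\section{Field equations and covariant phase space}

Space-time is $M=I\times\Sigma$, where $I$ is an open interval and $\Sigma$ is a connected manifold without boundary, of dimension $n-1\geq2$. We write points as $x=(t,y)$ and covectors as $k=(\lambda,\eta)$. Formal adjoints are taken with respect to $dt$ and a fixed positive density on $\Sigma$, which we take to be the standard one in local coordinates.

Fields are sections of a fiber bundle $E$ over $M$ with $N$-dimensional fibers. The system~\eqref{eq:E} has smooth coefficients, defined on an open set $\Uc\subset J^1E$ whose fibers over $E$ are connected. The slices $\{t\}\times\Sigma$ are non-characteristic, and we normalize the system so that $A^{00}=1$. We put
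\[
 A(k)=A^{\mu\nu}k_\mu k_\nu=\lambda^2+\lambda A_1(\eta)+A_2(\eta),\qquad \chi(k)=\det A(k).
\]

To fix boundary conditions, choose a solution $\phi_0$ on $M$. \emph{Covariant phase space} $\Sol$ consists of the smooth solutions on slabs $I'\times\Sigma$ whose $1$-jets lie in $\Uc$ and which agree with $\phi_0$ outside a spatially compact set. Thus we do not require global existence in time. Let $\Dat_t$ be the set of Cauchy data $u=(u^0,u^1)=(\phi,\dot\phi)$ at time $t$ satisfying the same two conditions. We call $(u^0,du^0,u^1)(y)$ the \emph{jet} of $u$ at~$y$.

A \emph{chart} is an identification of a tubular neighborhood of the graph of a solution with a vector bundle pulled back from $\Sigma$, taking the solution to the zero section. In a chart, $u$ ranges over an open subset of a space $C_c^\infty$ of test sections on $\Sigma$, with its usual topology. The linearization of~\eqref{eq:E} at $\phi\in\Sol$ is an operator $P=\partial_t^2+P_1\partial_t+P_2$, where $P_j$ is a spatial operator of order at most $j$. For $U=(\psi,\dot\psi)$, the equation $P\psi=0$ reads $\dot U=LU$. The operator $L$ and its symbol are
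\begin{equation}\label{eq:L}
 L=\begin{pmatrix}0&1\\-P_2&-P_1\end{pmatrix},\qquad
 \Lambda(\eta)=\begin{pmatrix}0&1\\-A_2(\eta)&-A_1(\eta)\end{pmatrix}.
\end{equation}
Throughout, symbols are formed by the substitution $\partial_a\mapsto\eta_a$, without factors of $i$. Note that $\det(\lambda-\Lambda(\eta))=\chi(\lambda,\eta)$. The tangent space $T_\phi\Sol$ consists of the smooth solutions of $P\psi=0$ with spatially compact support.

We make two standing assumptions.
\begin{description}
\item[(H1) Hyperbolicity.] Every $u\in\Dat_t$ is the Cauchy datum of an element of $\Sol$, unique up to the choice of the time interval. For $U\in C_c^\infty$ and small $s$, the data $u+sU$ give a smooth family of solutions on a common slab, equal outside a common spatially compact set. The Cauchy problems for $P$ and $P^*$ are well posed in $C^\infty$, with finite speed of propagation.
\item[(H2) Completeness.] At no point of $\Uc$ does $\chi$ have an irreducible factor over $\mathbb C$ that is invariant under a translation $k\mapsto k+\zeta$ with $\zeta\in\mathbb C^n\setminus\{0\}$.
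\end{description}
The first is the usual output of the local theory of quasilinear wave equations; see, e.g.,~\cite{HKM}. The second says that every factor of $\chi$ is a complete polynomial in the sense of~\cite{ABG}: it really depends on all $n$ variables. Both hold for normally hyperbolic systems, for which $A(k)$ is a multiple of $g^{\mu\nu}(x,\phi,\partial\phi)k_\mu k_\nu\cdot1$ with $g$ a Lorentz metric making the slices spacelike Cauchy surfaces. Indeed, a nondegenerate quadratic form in $n\geq3$ variables is irreducible and complete. For $n=2$, (H2) always fails.

\section{Causal Poisson brackets}

A \emph{bivector} on $\Sol$ assigns to each $\phi\in\Sol$ an antisymmetric linear map $\Delta_\phi$ from test sections on the domain of $\phi$ to $T_\phi\Sol$, compatibly with restriction to smaller slabs. The bracket of two functionals is then $\{F,G\}=\langle F',\Delta G'\rangle$. For the Peierls--De\,Witt bracket, $\Delta_\phi$ is the retarded minus the advanced Green operator of the linearized Euler--Lagrange operator.

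It is convenient to read a bivector on Cauchy data. Given a pair $f=(f_0,f_1)$ of test sections on $\Sigma$ and a time $t_0$, solve
\begin{equation}\label{eq:adj}
 \dot f=-L^*f,\qquad f(t_0)=f,
\end{equation}
which is the first order form of $P^*f_1=0$. For $\psi\in T_\phi\Sol$, the pairing $\langle f(t),U(t)\rangle$ is independent of $t$. It therefore equals $\int_M\tilde f\psi$, where $\tilde f=\vartheta f_0-\partial_t(\vartheta f_1)$ and $\vartheta(t)$ is any test function of integral one. The support of $\tilde f$ can be placed in any neighborhood of $\{t_0\}\times\operatorname{supp}f$.

We define $B(t_0,u)f$ to be the Cauchy datum of $\Delta_\phi\tilde f$ at time $t_0$, where $u$ is the datum of $\phi$. By antisymmetry, $\Delta_\phi$ kills all test sections that annihilate $T_\phi\Sol$, so this does not depend on $\vartheta$. Conversely, every test section on space-time acts on $T_\phi\Sol$ like some $f$, so $B$ determines $\Delta$. For the functionals $F_f=\langle f,u\rangle$, we have
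\[
 \{F_f,F_g\}=\langle f,Bg\rangle,\qquad B^*=-B.
\]
We denote the derivative of $B$ with respect to $u$ in the direction $U$ by $T[U]$.

\begin{dfn}\label{def:causal}
A \textbf{causal Poisson bracket} is a bivector with the following properties, in every chart.
\begin{enumerate}
\item Smoothness: the map $(t,u,f)\mapsto B(t,u)f\in C^\infty$ and all its iterated directional derivatives exist and are jointly continuous.
\item Jacobi identity: for all test sections $f,g,h$,
\begin{equation}\label{eq:Jacobi}
 \langle f,T[Bh]\,g\rangle+\langle g,T[Bf]\,h\rangle+\langle h,T[Bg]\,f\rangle=0.
\end{equation}
\item Causality: for each $\phi$, any two disjoint compact subsets of a slice have neighborhoods in $M$ such that $\langle\tilde f,\Delta_\phi\tilde g\rangle=0$ whenever $\tilde f$ is supported in the first and $\tilde g$ in the second.
\end{enumerate}
\end{dfn}

The third condition follows from spacelike commutativity with respect to any Lorentz metric for which the slices are spacelike Cauchy surfaces. This metric may depend on $\phi$ and need not be related to the field equations.

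To exclude observables that commute with everything, we must say which covectors count as differentials of observables. We use only compactly supported covectors and those which the bracket itself produces.

\begin{dfn}\label{def:nondeg}
A distribution $\Phi$ on the variations $U\in C_c^\infty$ is \textbf{admissible} at $(t,u)$ if it is the sum of a compactly supported distribution and finitely many differentials of brackets, $U\mapsto\langle f,T[U]g\rangle$. The bracket is \textbf{nondegenerate} if, at every $(t,u)$, the only admissible $\Phi$ with $\Phi(Bh)=0$ for all $h$ is $\Phi=0$.
\end{dfn}

The Peierls--De\,Witt bracket has all these properties: in terms of $\phi$ and $\partial\mathcal L/\partial\dot\phi$, it is the canonical bracket~\cite{Pe,FR,Kh2}.

\begin{lem}\label{lem:basic}
For a causal Poisson bracket, $B$ is a differential operator on $\Sigma$ whose order is locally bounded and whose coefficients are smooth in $(t,u,y)$. Along any solution,
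\begin{equation}\label{eq:cons}
 \dot B=LB+BL^*.
\end{equation}
If $\dot U=LU$, and $L'[U]$ denotes the variation of $L$ in the direction $U$, then
\begin{equation}\label{eq:var}
 \frac{d}{dt}\,T[U]-L\,T[U]-T[U]\,L^*~=~L'[U]\,B+B\,L'[U]^*.
\end{equation}
\end{lem}

\begin{proof}
Causality gives $\langle f,Bg\rangle=0$ for disjoint supports, so $\operatorname{supp}Bg\subset\operatorname{supp}g$. Let $K\subset\Sigma$ be compact. Continuity at $g=0$ gives an estimate $\sup_K|B(t,u)g|\leq C\|g\|_{C^r}$ for $g$ supported in $K$, uniformly for $(t,u)$ near a given point. For $y$ in the interior of $K$, the map $g\mapsto(Bg)(y)$ is thus a distribution of order at most $r$ supported at $y$. Its coefficients are smooth because they are recovered by applying $B$ to cut-off polynomials.

If $f(t)$ solves~\eqref{eq:adj}, all the $f(t)$ define the same covector. Hence $B(t)f(t)$ solves $\dot U=LU$, which gives~\eqref{eq:cons}. Differentiating~\eqref{eq:cons} along the families provided by (H1) gives~\eqref{eq:var}.
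\end{proof}

\section{Symbols and unique continuation}

We count derivatives with weights adapted to~\eqref{eq:L}. A spatial differential operator $C$ with blocks $C_{\alpha\beta}$, where $\alpha,\beta\in\{0,1\}$, has \emph{weight at most $m$} if
\[
 \operatorname{ord}C_{\alpha\beta}~\leq~m-1+\alpha+\beta.
\]
Its \emph{symbol of weight $m$} consists of the terms for which equality holds. The canonical bracket has weight zero. A change of fiber coordinates acts on $U$ by a lower triangular matrix of functions whose diagonal blocks are the Jacobian. It therefore preserves the weight of $B$, and each block of the symbol transforms as a tensor.

Similarly, a bidifferential expression $T[U]f$ has weight at most $w$ if the part of $T_{\alpha\beta}[U]f$ containing $U^\gamma$ has total order at most $w-1+\alpha+\beta-\gamma$ in $U^\gamma$ and $f$. We write its symbol as $\tau(\xi,\eta)[U]$, where $\xi$ stands for the derivatives of $U$ and $\eta$ for those of $f$. Composition with $L$ on the left or $L^*$ on the right, and substitution of $LU$ for $U$, each raise the weight by at most one.

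\begin{lem}\label{lem:Sylv}
Fix a point of $\Uc$.
\begin{enumerate}
\item Let $\zeta=(\omega,\xi)\in\mathbb C^n\setminus\{0\}$. If a matrix polynomial $c(\eta)$ satisfies
\begin{equation}\label{eq:Sylv}
 \omega\,c(\eta)-\Lambda(\xi+\eta)\,c(\eta)-c(\eta)\,\Lambda(-\eta)^T=0,
\end{equation}
then $c=0$.
\item The following operator is injective on matrix polynomials $\tau(\xi,\eta)[U]$ that are linear in $U\in\mathbb C^{2N}$:
\[
 (\mathsf S\tau)(\xi,\eta)[U]=\tau(\xi,\eta)[\Lambda(\xi)U]-\Lambda(\xi+\eta)\,\tau(\xi,\eta)[U]-\tau(\xi,\eta)[U]\,\Lambda(-\eta)^T.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The polynomials $\chi(k)$ and $\chi(k+\zeta)$ are coprime. Otherwise there would be irreducible factors $p,q$ of $\chi$ with $p(k)=q(k+\zeta)$. Both are homogeneous, so comparing highest terms gives $p=q$, contrary to (H2). The two polynomials are monic in $\lambda$, so for generic $\eta$ they have no common root.

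Let $\lambda_j(\eta)$ be the eigenvalues of $\Lambda(\eta)$. Those of $\Lambda(-\eta)$ are $-\lambda_j(\eta)$. The linear map applied to $c(\eta)$ in~\eqref{eq:Sylv} thus has eigenvalues $\omega-\lambda_i(\xi+\eta)+\lambda_j(\eta)$, which are nonzero for generic $\eta$. This proves the first statement. For the second, fix $\xi\neq0$, choose a basis in which $\Lambda(\xi)$ is triangular, and apply the first statement to the basis vectors in turn.
\end{proof}

The next lemma is an instance of the classical criterion that a system without complex characteristics is of finite type~\cite{Sp}. We include the proof because of the weights.

\begin{lem}\label{lem:UC}
Let $\phi\in\Sol$, let $x_0$ be a point of its domain and let $m\geq0$. There are a neighborhood $O$ of $x_0$ and an integer $r$ with the following property. Suppose $C$ has smooth coefficients and weight at most $m$, and solves
\begin{equation}\label{eq:hom}
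 \dot C=LC+CL^*
\end{equation}
on a connected open set $O'\subset O$. If the coefficients of $C$ and their spatial derivatives up to order $r$ vanish at one point of $O'$, then $C=0$ on $O'$.
\end{lem}

\begin{proof}
Give the coefficient of $\partial^J$ in $C_{\alpha\beta}$ the degree $m-1+\alpha+\beta-|J|\geq0$, and let each space-time derivative raise the degree by one. The coefficient of $\partial^J$ in the block $(\alpha,\beta)$ of~\eqref{eq:hom} is a linear relation among derivatives of degree at most $m+\alpha+\beta-|J|$. Its part of that exact degree is obtained by replacing $L$ by $\Lambda(\partial)$ and not differentiating the coefficients of $\Lambda$.

At $x_0$, these leading parts form a matrix $\mathsf R(\zeta)$ of homogeneous polynomials, which is the matrix of the map~\eqref{eq:Sylv}. By Lemma~\ref{lem:Sylv}, its maximal minors have no common zero in $\mathbb C^n\setminus\{0\}$. By the Nullstellensatz, the ideal they generate contains all monomials of high degree. By Cramer's rule, the rows of $\mathsf R$ then generate all homogeneous row vectors of high degree.

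Consequently, for a large $r\geq m+1$, if we differentiate the relations in all possible ways up to degree $r+1$, we can solve them at $x_0$ for all derivatives of degree $r+1$ in terms of those of lower degree. This is a maximal rank condition, so it persists on a neighborhood $O$. There, the finite vector $Y$ of derivatives of degree at most $r$ satisfies a linear system $\partial_\mu Y=\Gamma_\mu Y$ with smooth coefficients. Hence $Y$ vanishes on $O'$ if it vanishes at one point. Finally, \eqref{eq:hom} expresses time derivatives through spatial derivatives without raising the degree, so the hypothesis implies that $Y$ vanishes at the given point.
\end{proof}

\section{Locality in the fields}

Causality says that $B$ acts locally on test sections. We now show that it also depends locally on the solution.

\begin{thm}\label{thm:local}
For a nondegenerate causal Poisson bracket, $T[U]f$ is a bidifferential operator in $U$ and $f$, of locally bounded order. In particular, locally in $(t,u,y)$, the coefficients of $B(t,u)$ at $y$ depend on $u$ only through finitely many of its derivatives at $y$.
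\end{thm}

\begin{proof}
Fix $(t,u)$. For $y\in\Sigma$, choose $m$ such that $B$ has weight at most $m$ near $(t,u,y)$; then so has $T[U]$, for every $U$. Choose $r$ as in Lemma~\ref{lem:UC}. For $U$ supported in $\Sigma\setminus\{y\}$, let $j_y(U)$ be the finite collection of spatial derivatives up to order $r$, at $y$, of the coefficients of $T[U]$. This is a vector valued distribution on $\Sigma\setminus\{y\}$. We must show that it vanishes.

Extend $U$ to a solution of $\dot U=LU$. By finite propagation speed and~\eqref{eq:var}, $T[U]$ solves the homogeneous equation~\eqref{eq:hom} near every point of the slice outside $\operatorname{supp}U$. By Lemma~\ref{lem:UC}, $j_y(U)=0$ holds exactly when this solution vanishes near $(t,y)$, and this property propagates along any arc in the slice which avoids $\operatorname{supp}U$.

\smallskip\noindent
\emph{Step 1: $j_y(Bh)=0$ if $y\notin\operatorname{supp}h$.} Take $f,g$ supported near $y$ and away from $\operatorname{supp}h$. The last two terms in~\eqref{eq:Jacobi} vanish, because $T[Bf]$ and $T[Bg]$ are differential operators. Hence $T[Bh]=0$ near $y$.

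\smallskip\noindent
\emph{Step 2: if $y'\neq y$ and $U$ is supported in $\Sigma\setminus\{y,y'\}$, then $j_{y'}(U)=0$ implies $j_y(U)=0$.} The image of $(j_y,j_{y'})$ on such $U$ has some finite dimension $D$. Since $\Sigma$ is connected and of dimension at least two, there are $D+1$ arcs from $y$ to $y'$ meeting only at their endpoints. By a partition of unity, the image is spanned by the values on sections whose supports meet at most one arc. Select $D$ such sections which already span it. Then one of the arcs avoids all their supports. Given $U$, we may replace it by a linear combination of these $D$ sections without changing $j_y(U)$ or $j_{y'}(U)$. The claim follows by continuation along the free arc.

\smallskip\noindent
\emph{Step 3: gluing.} Let $\Phi_1$ be a component of $j_y$. By Step~2, it agrees on $\Sigma\setminus\{y,y'\}$ with a linear combination $\Phi_2$ of the components of $j_{y'}$. Together they define a distribution $\Phi$ on all of $\Sigma$. Every $h$ is the sum of a section supported away from $y$ and one supported away from $y'$. By Step~1, $\Phi(Bh)=0$ for all $h$.

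Moreover, $\Phi$ is admissible. Let $K$ be a small closed ball around $y$. For $U$ supported outside $K$, the restriction of $T[U]$ to the interior of $K$ is determined by $j_y(U)$, by Lemma~\ref{lem:UC}. These restrictions thus form a finite-dimensional space. The functionals $C\mapsto\langle f,Cg\rangle$, with $f,g$ supported in the interior of $K$, separate its points and so span its dual. Hence $\Phi$ agrees outside $K$ with a finite sum of differentials of brackets. Nondegeneracy gives $\Phi=0$, and therefore $j_y=0$.

\smallskip
We have shown that $(T[U]f)(y)$ depends only on the germs of $U$ and $f$ at $y$. As in Lemma~\ref{lem:basic}, continuity gives a locally uniform bound by $C\|U\|_{C^{r'}}\|f\|_{C^{r'}}$ for sections supported in a fixed compact set. So $T$ is bidifferential, with smooth coefficients. The last assertion follows by integrating along segments in a convex neighborhood of $u$.
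\end{proof}

From now on, the bracket is assumed to be causal and nondegenerate. By Theorem~\ref{thm:local}, all computations can be made in local coordinates on $E$.

\section{The order of a causal bracket}

\subsection{Variation of the principal symbol}

Suppose $B$ has weight at most $m$ on a neighborhood of a point $z=(t,u,y)$, and let $\sigma(\eta)$ be its symbol of weight $m$. Antisymmetry and the terms of weight $m+1$ in~\eqref{eq:cons} give
\begin{equation}\label{eq:sigma}
 \sigma(-\eta)^T=-\sigma(\eta),\qquad \Lambda(\eta)\,\sigma(\eta)+\sigma(\eta)\,\Lambda(-\eta)^T=0.
\end{equation}
By the second relation, $\sigma$ vanishes as soon as its first row $(\sigma_{00},\sigma_{01})$ does.

Let $\Eq''(\psi,\psi')$ be the second variation of $\Eq$ at the solution with datum $u$. Suppose it has total order at most $d$ near $(t,y)$, and let $h(k,k')(w,w')$ be its symbol of order $d$. We can always take $d=3$, with
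\begin{equation}\label{eq:h3}
 h(k,k')(w,w')=(\partial_{w\otimes k}A)(k')\,w'+(\partial_{w'\otimes k'}A)(k)\,w,
 \qquad \partial_{w\otimes k}=w^ik_\mu\frac{\partial}{\partial(\partial_\mu\phi^i)}.
\end{equation}
If $A$ does not depend on $\partial\phi$, we can take $d=2$. Since $A^{00}=1$, no second time derivatives of $\psi$ or $\psi'$ occur, and $L'[U]U'=(0,-\Eq''(\psi,\psi'))$. We denote the corresponding symbol of $L'[U]$ by $\Lambda'(\xi,\eta)[U]$.

\begin{prp}\label{prp:symbol}
Near $(t,y)$, $T$ has weight at most $m+d-2$, and its symbol $\tau$ of that weight satisfies
\begin{equation}\label{eq:tau}
 (\mathsf S\tau)(\xi,\eta)[U]=\Lambda'(\xi,\eta)[U]\,\sigma(\eta)+\sigma(\xi+\eta)\,\Lambda'(\xi,-\xi-\eta)[U]^T.
\end{equation}
If $U^0(y)=0$, the variation of $\sigma$ at $y$ satisfies
\begin{equation}\label{eq:Gron}
 |\delta_U\sigma|~\leq~C\,|\sigma|\,\bigl(|dU^0(y)|+|U^1(y)|\bigr),
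\end{equation}
where $C$ is a locally bounded function of the jet of $u$ at $y$. If $A$ does not depend on $\partial\phi$, we may take $C=0$.
\end{prp}

\begin{proof}
We have $\frac{d}{dt}T[U]=\dot T[U]+T[LU]$, where the dot acts on the coefficients of $T$. Since $U$ can be prescribed freely at any time, \eqref{eq:var} is an identity between bidifferential operators. Its right side has weight at most $m+d-1$, with the symbol shown in~\eqref{eq:tau}. If $T$ has weight at most $w$, with symbol $\tau_w$, the left side has weight at most $w+1$, with symbol $\mathsf S\tau_w$. For $w>m+d-2$, this gives $\mathsf S\tau_w=0$ on a whole neighborhood, and so $\tau_w=0$ by Lemma~\ref{lem:Sylv}. Descending induction proves the first assertion.

Now take $d=3$. The terms of $T_{\alpha\beta}[U]f$ of order $m-1+\alpha+\beta$ in $f$ make up $\delta_U\sigma$. They have order at most $1-\gamma$ in $U^\gamma$, so they involve only $U^0$, $dU^0$ and $U^1$. Those involving $dU^0$ or $U^1$ belong to $\tau$. The map $\mathsf S$ is injective on a finite-dimensional space of symbols, and both $\mathsf S$ and $\Lambda'$ depend continuously on the jet. Hence~\eqref{eq:tau} gives $|\tau|\leq C|\sigma|$, which proves~\eqref{eq:Gron}. If $A$ does not depend on $\partial\phi$, then~\eqref{eq:h3} vanishes and so does this $\tau$.
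\end{proof}

The estimate allows us to change the gradient of the field at a point at will.

\begin{lem}\label{lem:move}
Suppose $B$ has weight at most $m$ near $z=(t,u,y)$, where $m\geq1$, and $\sigma(z)\neq0$. Let $j$ be any point of $\Uc$ over $e(z)=(t,y,u^0(y))\in E$. Then there is a datum $u'\in\Dat_t$ with jet $j$ at $y$ such that the same two statements hold at $(t,u',y)$.
\end{lem}

\begin{proof}
Consider first any product neighborhood, convex in $u$, on which $B$ has weight at most some $m'$. On it, the map $e$ is continuous and open and has convex fibers. By~\eqref{eq:Gron} and Gronwall's inequality, the zero set of the symbol of weight $m'$ is a union of fibers of $e$. The same is then true of its interior.

Next, we join $u$ to a suitable $u'$ by a logarithmic cutoff, as in~\cite{BH}. Take coordinates centered at the given point of $\Sigma$. Let $(p(s),\pi(s))$, $0\leq s\leq1$, be a smooth path of values of $(du^0,u^1)$ in the fiber of $\Uc$, from the jet of $u$ to $j$. Choose a function $0\leq\vartheta\leq1$, equal to one near the origin and supported in $|y|<\epsilon$, with $|y|\,|d\vartheta|\leq\epsilon$; a slowly varying function of $\log|y|$ will do. Put
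\[
 u_s^0(y)=u^0(y)+\bigl(p(s\vartheta(y))-p(0)\bigr)\cdot y,\qquad
 u_s^1(y)=u^1(y)+\pi(s\vartheta(y))-\pi(0).
\]
For $|y|<\epsilon$, the jets of $u_s$ lie within $O(\epsilon)$ of the path, so $u_s\in\Dat_t$ for small $\epsilon$. We obtain a path $z_s$ on which $e$ is constant, and $u'=u_1$ has jet $j$.

Let $m(s)$ be the least nonnegative bound for the weight of $B$ valid on a neighborhood of $z_s$. This function is upper semicontinuous, so it attains its maximum $m'\geq m$ on a closed set. That set is also open, by the first paragraph, since $m(s)=m'$ means that $z_s$ is not interior to the zero set of the symbol of weight $m'$. Hence $m(s)=m(0)=m$ for all $s$. Again by the first paragraph, the set of $s$ with $\sigma(z_s)\neq0$ is open and closed.
\end{proof}

The second consequence of Proposition~\ref{prp:symbol} comes from three collinear waves, which are always in resonance. The use of resonances to restrict conserved structures is familiar from the work of Zakharov and Schulman~\cite{ZS}.

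Let $k=(\lambda,\eta)$ satisfy $\chi(k)=0$. For a column $w$ with $A(k)w=0$, a row $l$ with $lA(k)=0$ and $s\in\R$, put
\[
 w_s=\begin{pmatrix}w\\ s\lambda w\end{pmatrix},\qquad
 l_s=\bigl(s\,l(\lambda+A_1(\eta)),~l\bigr).
\]
Then $\Lambda(s\eta)w_s=s\lambda w_s$ and $l_s\Lambda(s\eta)=s\lambda l_s$. By~\eqref{eq:sigma}, the vector $\sigma(s\eta)\,l_{-s}^T$ lies in the eigenspace of $\Lambda(s\eta)$ for the eigenvalue $s\lambda$. Its first component is homogeneous of degree $m$ in $s$. Therefore
\begin{equation}\label{eq:rho}
 \sigma(s\eta)\,l_{-s}^T=s^m\,\rho(l)_s\qquad\mbox{for some $\rho(l)\in\ker A(k)$}.
\end{equation}

\begin{lem}\label{lem:three}
For all $w$, $l$, $l'$ as above and all real $a,b,c$ with $a+b+c=0$,
\begin{equation}\label{eq:three}
 b^m\;l\,h(ak,bk)\bigl(w,\rho(l')\bigr)~=~c^m\;l'\,h(ak,ck)\bigl(w,\rho(l)\bigr).
\end{equation}
\end{lem}

\begin{proof}
Evaluate~\eqref{eq:tau} at $(a\eta,b\eta)$ and $U=w_a$. Multiply by $l_{-c}$ on the left and by $(l'_{-b})^T$ on the right. The left side acquires the factor $a\lambda+c\lambda+b\lambda=0$. By~\eqref{eq:rho}, the first term on the right becomes minus the left side of~\eqref{eq:three}. Transposing the second term and using~\eqref{eq:sigma} turns it into $-l'_{-b}\,\Lambda'(a\eta,c\eta)[w_a]\,\sigma(c\eta)\,l_{-c}^T$, which is the right side of~\eqref{eq:three}.
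\end{proof}

\subsection{Covariance and interaction}\label{ss:cases}

We can now list four conditions, each of which rules out positive weight. Only the first involves the bracket. In the last two, $g$ is any Lorentz metric for which the slices are spacelike Cauchy surfaces.

\begin{description}
\item[(a) Covariance.] $M=I\times\R^{n-1}$ is a slab in Minkowski space, $E=M\times Q$, $\phi_0$ is constant, and each nonempty fiber of $\Uc$ over $E$ contains $\partial\phi=0$. Before normalization, the equations are Poincar\'e invariant, with the fields and the equations transforming as scalars. The bracket is invariant under the Poincar\'e algebra: its Lie derivative along $\phi\mapsto Z^\mu\partial_\mu\phi$ vanishes for each Killing field $Z$. If $X(t,u)$ denotes this vector field on Cauchy data and $X'$ its linearization, this means
\begin{equation}\label{eq:inv}
 T[X]=X'B+BX'^*.
\end{equation}
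\item[(b) Genuine nonlinearity.] Over each point of a dense subset of the projection of $\Uc$ to $E$, there are a jet in $\Uc$ and a real $\eta$ such that the $2N$ roots $\lambda$ of $\chi(\lambda,\eta)$ are simple and genuinely nonlinear in the sense of Lax~\cite{La}. That is, for each root, with $w$ and $l$ nonzero,
\[
 l\,(\partial_{w\otimes k}A)(k)\,w\neq0.
\]
\item[(c) Self-interaction.] $E$ is a vector bundle and the equation is $\Box_g\phi+a^\mu(x)\partial_\mu\phi=F(x,\phi)$. On a dense subset of $E$, the second derivative $F''$ along the fibers has no null vector: $F''(\cdot\,,w)=0$ implies $w=0$.
\item[(d) Wave maps.] $E=M\times Q$, where $Q$ carries a torsion-free connection with curvature $R$, and the equation is $\nabla^\mu\partial_\mu\phi=F(x,\phi)$. On a dense subset of $Q$, $R(w,\cdot\,)=0$ implies $w=0$.
\end{description}

\begin{thm}\label{thm:zero}
Under any one of the conditions (a)--(d), $B$ has weight at most zero.
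\end{thm}

\begin{proof}
Suppose not. Then there are $m\geq1$ and a nonempty open set of points $z$ on which $B$ has weight at most $m$ and $\sigma\neq0$. Its image in $E$ is open, so in cases (b)--(d) we can choose $z$ over the given dense subset.

\smallskip\noindent
\emph{Case (a).} By Lemma~\ref{lem:move}, we may assume $\partial\phi=0$ at the point in question, which we take as the origin. There, Lorentz invariance forces $A(k)=(\lambda^2-|\eta|^2)\cdot1$. For the boost $Z=y^a\partial_t+t\,\partial_a$, we have at $t=0$
\[
 X=\begin{pmatrix}y^a\dot\phi\\ y^a\ddot\phi+\partial_a\phi\end{pmatrix},\qquad
 X'=y^aL+\begin{pmatrix}0&0\\ \partial_a&0\end{pmatrix}.
\]
The jet of $X$ vanishes at the origin. By~\eqref{eq:Gron}, the symbol of weight $m$ of $T[X]$ vanishes there. The first row of $X'B$ also vanishes at the origin, while the first row of $BX'^*$ is
\[
 \Bigl(B_{01}\circ y^a,~~-(B_{00}P_2^*+B_{01}P_1^*)\circ y^a-B_{00}\,\partial_a\Bigr).
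\]
At the origin, composition with $y^a$ acts on symbols as $\partial/\partial\eta_a$. Thus~\eqref{eq:inv} gives
\[
 \frac{\partial\sigma_{01}}{\partial\eta_a}=0,\qquad
 \frac{\partial}{\partial\eta_a}\bigl(|\eta|^2\sigma_{00}\bigr)=\eta_a\,\sigma_{00}.
\]
Multiply by $\eta_a$ and sum. Since $\sigma_{01}$ and $\sigma_{00}$ are homogeneous of degrees $m$ and $m-1$, we get $m\,\sigma_{01}=0$ and $m|\eta|^2\sigma_{00}=0$. Hence $\sigma=0$, a contradiction.

\smallskip
In the remaining cases we use an open set of $\eta$ for which $\Lambda(-\eta)$ is diagonalizable, so that the rows $l_{-1}$ span. By~\eqref{eq:rho}, it suffices to show that all $\rho(l)$ vanish for such $\eta$.

\smallskip\noindent
\emph{Case (b).} By Lemma~\ref{lem:move}, we may assume that the jet is the one in the hypothesis. The hypothesis then holds for an open set of $\eta$. Since the kernel of $A(k)$ is a line, $\rho(l)=\kappa w$ for a number $\kappa$. By~\eqref{eq:h3}, equation~\eqref{eq:three} with $l'=l$ reads
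\[
 \kappa\,abc\,(b^m-c^m)\;l\,(\partial_{w\otimes k}A)(k)\,w=0.
\]
As $m\geq1$, this gives $\kappa=0$.

\smallskip\noindent
\emph{Case (c).} Here $k$ is any nonzero null covector, and $w,l,l'$ are arbitrary. In linear fiber coordinates we can take $d=0$, and $h$ is a nonzero multiple of $F''$. Since $b^m$ and $c^m$ are linearly independent, \eqref{eq:three} gives $F''(w,\rho(l'))=0$ for all $w$. Hence $\rho(l')=0$.

\smallskip\noindent
\emph{Case (d).} Again $k$ is null and $w,l,l'$ are arbitrary. Use the fiber coordinates $\psi\mapsto\exp_{\phi(x)}\psi$. The differential of the exponential map agrees with parallel transport up to terms quadratic in $\psi$, and $\Eq(\phi)=0$. So, up to the normalizing factor, $\Eq''(\psi,\psi)$ is the second covariant derivative of $\nabla^\mu\partial_\mu\phi-F$ along $\exp_\phi(s\psi)$. The first derivative is $\nabla^\mu\nabla_\mu\psi+R(\psi,\partial^\mu\phi)\partial_\mu\phi-\nabla_\psi F$. Up to terms without derivatives of $\psi$, the second is
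\[
 3R(\psi,\partial^\mu\phi)\nabla_\mu\psi+R(\nabla^\mu\psi,\partial_\mu\phi)\psi+R(\psi,\nabla^\mu\psi)\partial_\mu\phi
 ~=~4R(\psi,\partial^\mu\phi)\nabla_\mu\psi,
\]
by the first Bianchi identity. Thus $d=1$ and, with $q=k^\mu\partial_\mu\phi$, the symbol $h(ak,bk)(w,\rho)$ is a nonzero multiple of $bR(w,q)\rho+aR(\rho,q)w$. Setting $c=0$ in~\eqref{eq:three} gives $R(w,q)\rho=R(\rho,q)w$ for $\rho=\rho(l')$. By the Bianchi identity again, this means $R(\rho,w)q=0$.

By the last statement of Proposition~\ref{prp:symbol}, $\rho$ does not change when we vary $u$ slightly while keeping $u^0(y)$ fixed. Under such variations, $q$ fills an open set. So $R(\rho,w)=0$ for all $w$, and $\rho=0$.
\end{proof}

\section{Variational principle}

\subsection{The Helmholtz conditions}

Suppose that $B$ has weight at most zero. Then $B_{00}=0$, so the fields commute at equal times, and $B_{01}$ is multiplication by a matrix $v$. We have thus \emph{derived} the postulate from which the argument of~\cite{Dy,HS} starts in mechanics. In the next proof, the use of the Jacobi identity follows that argument. The passage from solutions to arbitrary fields is in the spirit of Gessler's vanishing theorem~\cite{Ge}.

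\begin{prp}\label{prp:Helm}
Let $B$ have weight at most zero and let $\phi\in\Sol$. On an open set $\Uc_\phi\subset\Uc$ containing the image of $j^1\phi$, the matrix $v$ is a smooth, symmetric and invertible function of the $1$-jet. With $W=v^{-1}$, the linearization of $W\Eq$ is formally self-adjoint at every local section with jets in $\Uc_\phi$, whether or not it is a solution.
\end{prp}

\begin{proof}
\emph{Step 1: the multiplier.} The blocks $(0,0)$, $(0,1)$ and $(1,0)$ of~\eqref{eq:cons} read
\begin{equation}\label{eq:blocks}
 B_{10}=-v,\qquad B_{11}=\dot v+vP_1^*,\qquad B_{11}=-\dot v-P_1v.
\end{equation}
Since $B_{10}=-B_{01}^*$, $v$ is symmetric. Substituting~\eqref{eq:blocks} into the remaining block, we arrive at
\[
 2\dot v+P_1v=-vP_1^*,\qquad \ddot v+P_1\dot v+P_2v=vP_2^*-v\dot P_1^*.
\]
These two operator identities say that
\begin{equation}\label{eq:Pv}
 P\circ v=v\circ P^*.
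\end{equation}
If $l\,v(y)=0$ for a row $l$, the compactly supported distribution $U\mapsto l\,U^0(y)$ annihilates the image of $B$. So $l=0$ by nondegeneracy. Thus $v$ is invertible and $WP$ is self-adjoint.

In a chart centered at $\phi$, choose a neighborhood of $j^1\phi$ in $\Uc$ with convex fibers over $M$. At each time, the data with jets in this neighborhood form a convex set. Let $\Uc_\phi$ be the set of jets they attain. By~\eqref{eq:Gron} with $m=0$, two such data with the same jet at $y$ give the same $v(y)$. Adding small cut-off affine functions to the data shows that $\Uc_\phi$ is open and that $v$ is smooth on it. Adding terms of higher order, with cutoffs of small support, shows that over each point of $\Uc_\phi$ the higher spatial derivatives of the data, up to any finite order, can be prescribed freely.

\smallskip\noindent
\emph{Step 2: the Jacobi identity.} Take $f=(f_0,0)$, $g=(g_0,0)$ and $h=(0,h_1)$ in~\eqref{eq:Jacobi}. The first term vanishes, and $Bf=(0,-vf_0)$, $Bg=(0,-vg_0)$. We find that $v^{li}\,\partial v^{jk}/\partial\dot\phi^l$ is symmetric in $i$ and $j$. Equivalently,
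\begin{equation}\label{eq:sym}
 \partial W_{ij}/\partial\dot\phi^l\quad\mbox{is totally symmetric}.
\end{equation}

\smallskip\noindent
\emph{Step 3: arbitrary fields.} Write the linearization of $W\Eq$ at an arbitrary section as
\[
 \mathscr J=WA^{\mu\nu}\partial_\mu\partial_\nu+G^\mu\partial_\mu+G.
\]
The matrices $WA^{\mu\nu}$ depend only on the $1$-jet, so they are symmetric by Step~1. For test sections $\psi_1,\psi_2$, integration by parts gives
\[
 \Omega(\psi_1,\psi_2)\equiv\int(\psi_1\mathscr J\psi_2-\psi_2\mathscr J\psi_1)
 =\int\bigl(\psi_1H^\mu\partial_\mu\psi_2-\psi_2H^\mu\partial_\mu\psi_1+\psi_1H\psi_2\bigr),
\]
where
\[
 H^\mu=G^\mu_{\rm sym}-D_\nu(WA^{\mu\nu}),\qquad H=2G_{\rm skew}-D_\mu G^\mu_{\rm skew},
\]
and $D_\mu$ is the total derivative. The $H^\mu$ are affine in the second derivatives of the field. The matrix $H$ is affine in the third derivatives, whose coefficients depend only on the $1$-jet. By Step~1, all these matrices vanish on solutions. The equation restricts only $\phi_{tt}$ and its derivatives, so it suffices to show that $H^\mu$ and $H$ do not depend on these variables.

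The coefficient of $\phi^l_{tt}$ in $H^0_{ij}$ is
\[
 \frac12\Bigl(\frac{\partial W_{il}}{\partial\dot\phi^j}+\frac{\partial W_{jl}}{\partial\dot\phi^i}\Bigr)-\frac{\partial W_{ij}}{\partial\dot\phi^l},
\]
which vanishes by~\eqref{eq:sym}. Hence $H^0=0$.

Next, the symmetry of second variations implies that the cyclic sum of $\delta_{\psi_3}\Omega(\psi_1,\psi_2)$ is zero. Testing with rapidly oscillating sections, we see that its leading symbol vanishes for covectors $k_i=(\lambda_i,\eta_i)$ with $k_1+k_2+k_3=0$ and arbitrary amplitudes $w_i$. The parts of the third order symbol of degree three and two in the $\lambda_i$ give
\begin{gather*}
 \sum_{\rm cyc}\lambda_3^3\;w_1^iw_2^jw_3^l\,\frac{\partial H_{ij}}{\partial\phi^l_{ttt}}=0,\\
 \sum_{\rm cyc}\lambda_3^2\;w_1^iw_2^jw_3^l\Bigl((\eta_2-\eta_1)_a\frac{\partial H^a_{ij}}{\partial\phi^l_{tt}}+(\eta_3)_a\frac{\partial H_{ij}}{\partial\phi^l_{tta}}\Bigr)=0.
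\end{gather*}
On the plane $\lambda_1+\lambda_2+\lambda_3=0$, the three cubes $\lambda_i^3$ are linearly independent, and so are the three squares. Also, $\eta_2-\eta_1$ and $\eta_3$ can be chosen independently. So all the displayed partial derivatives vanish.

It follows that $H^a=0$ and that $H$ does not involve $\phi_{tt\mu}$. The other third derivatives are unrestricted on solutions, so their coefficients in $H$ vanish too. The cyclic identity now has order two. Its symbol at $\eta_1=\eta_2=\eta_3=0$ gives
\[
 \sum_{\rm cyc}\lambda_3^2\;w_1^iw_2^jw_3^l\,\frac{\partial H_{ij}}{\partial\phi^l_{tt}}=0.
\]
Thus $H$ is independent of $\phi_{tt}$, and $H=0$.
\end{proof}

We use two published results on the inverse problem of the calculus of variations. First, a system of $N$ differential expressions in $N$ fields whose linearization is formally self-adjoint at every section is locally an Euler--Lagrange expression~\cite[Theorem~5.92]{Ol}. Second, a second order Euler--Lagrange expression that is affine in the second derivatives locally has a first order lagrangian~\cite[Chapter~4]{An},~\cite{Ro}. The second result is needed only for the words ``first order'' below.

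\subsection{The main theorems}

\begin{thm}\label{thm:main}
Let~\eqref{eq:E} be a system in $n\geq3$ dimensions satisfying (H1) and (H2), and let $\Delta$ be a nondegenerate causal Poisson bracket on its covariant phase space. Assume one of the conditions (a)--(d) of Section~\ref{ss:cases}. Then for each $\phi\in\Sol$ there are an open set $\Uc_\phi\subset\Uc$ containing the image of $j^1\phi$ and a smooth, symmetric and invertible matrix function $W$ on $\Uc_\phi$ such that:
\begin{enumerate}
\item near each point of $\Uc_\phi$, $-W\Eq$ is the Euler--Lagrange expression of a first order lagrangian;
\item at every solution with jets in $\Uc_\phi$, $\Delta$ is the corresponding Peierls--De\,Witt bracket.
\end{enumerate}
If $E$ is a vector bundle and $\Uc=J^1E$, one may take $\Uc_\phi=\Uc$.
\end{thm}

\begin{proof}
The first statement follows from Theorem~\ref{thm:zero}, Proposition~\ref{prp:Helm} and the two results just quoted.

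At a solution, the linearized Euler--Lagrange operator is $-WP$. By Duhamel's principle, its retarded minus advanced Green operator maps the source $\delta(t-t_0)f_0$ to the solution with datum $(0,-vf_0)$ at $t_0$. So the equal-time operator of the Peierls--De\,Witt bracket has the same blocks $B_{00}=0$ and $B_{10}=-v$ as the given one. Both operators satisfy~\eqref{eq:cons}, which determines the other two blocks as in~\eqref{eq:blocks}. Hence the brackets coincide.

If $E$ is a vector bundle and $\Uc=J^1E$, then $E$ itself is a chart centered at $\phi_0$, each $\Dat_t$ is convex, and every jet is attained.
\end{proof}

A system consisting of two decoupled parts allows a separate normalization of the bracket on each. The next theorem gives two conditions under which only one constant remains.

\begin{thm}\label{thm:unique}
Let $\Delta_1$ and $\Delta_2$ be two brackets for the same system, both as in Theorem~\ref{thm:main}. Assume one of the following.
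\begin{enumerate}
\item On a dense subset of $\Uc$, only scalar matrices commute with all the $A^{\mu\nu}$. This always holds for $N=1$.
\item The system is as in (d), with the Levi-Civita connection of a Riemannian metric, and $TQ$ has no proper nonzero parallel subbundle over any open subset of $Q$.
\end{enumerate}
Then $\Delta_1=c\,\Delta_2$, where $c$ is locally constant on $\Sol$.
\end{thm}

\begin{proof}
In the first case, \eqref{eq:Pv} shows that $c=v_1v_2^{-1}$ commutes with $P$. The second order terms show that $c$ is scalar. The first order terms then give $A^{\mu\nu}\partial_\nu c=0$ along each solution. Hence $\chi(k+dc)=\chi(k)$, and $dc=0$ by the coprimality shown in the proof of Lemma~\ref{lem:Sylv}.

In the second case, each $W$ is locally a function of $(x,\phi)$ alone, by the last statement of Proposition~\ref{prp:symbol}. We have $g^{00}P=\nabla^\mu\nabla_\mu$ up to terms of order zero. The first order terms in the self-adjointness of $WP$ say that $\widetilde W=W/(g^{00}|\det g|^{1/2})$ is parallel along every solution. Since $\partial\phi$ ranges over an open set, $\widetilde W$ is locally independent of $x$ and parallel on $Q$. Its eigenspaces with respect to the metric are parallel, so it is locally a constant multiple of the metric.

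In both cases $v_1=cv_2$, with $c$ constant along each solution, and so $\Delta_1=c\Delta_2$ by~\eqref{eq:blocks}. The number $c$ can be computed from the jet of $u$ at any point. Thus $\delta_Uc=0$ whenever $U$ vanishes near some point, and by a partition of unity for all $U$.
\end{proof}

For example, consider the equation $\Box_g\phi+\phi+\phi^3=0$, or wave maps into a sphere of dimension at least two, on any globally hyperbolic space-time of dimension at least three. The nondegenerate causal Poisson brackets are exactly the nonzero locally constant multiples of the Peierls--De\,Witt bracket.

Theorem~\ref{thm:main} also gives nonexistence results. The Poincar\'e invariant equation $\Box\phi=(\partial^\mu\phi\,\partial_\mu\phi)^2$ has no invariant nondegenerate causal bracket. Indeed, $W$ would be a function of $(x,\phi)$, and self-adjointness of $WP$ would require $D_\mu\log|W|=-4(\partial^\nu\phi\,\partial_\nu\phi)\,\partial_\mu\phi$, whose left side is affine in $\partial\phi$.

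\begin{rmk}
Theorem~\ref{thm:main} is false if conditions (a)--(d) are simply omitted. On $\R\times\R^{n-1}$, let $D=1-\sum_a\partial_a^2$ and $p(\phi)=\phi+\kappa\phi^3$ with $\kappa\geq0$, and consider
\[
 \ddot\phi+D\,p(\phi)=0,\qquad B=\begin{pmatrix}0&D\\-D&0\end{pmatrix}.
\]
Here $P_1=0$ and $P_2=D\circ p'(\phi)$, and~\eqref{eq:cons} is checked at once. Since $B$ is a constant differential operator, injective on compactly supported distributions, it defines a nondegenerate causal Poisson bracket. Its weight is two.

For $\kappa=0$, this is an exotic bracket for the free Klein--Gordon field. It is invariant under translations and rotations, but not under boosts. For $\kappa>0$, the equation has no variational multiplier $W$ at all. Indeed, \eqref{eq:Pv} would give $\dot v=0$ and $\partial_a(p'(\phi)v)=0$, hence $\partial_t\partial_a\log p'(\phi)=0$ for all solutions, which is false.
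\end{rmk}

\begin{rmk}
The other restrictions also have a reason.
\begin{itemize}
\item For two free fields, let the second commute with everything, and multiply the bracket of the first by the squared total energy-momentum of the second. The result is causal and Poincar\'e invariant, but degenerate, and it does not depend locally on the fields.
\item For a vector field with $(\Box+1)\phi_\mu=0$, let $G$ be the scalar causal Green function. For small $c\neq0$, the kernel $(g_{\mu\nu}+c\,\partial_\mu\partial_\nu)G$ defines an invariant nondegenerate causal bracket of positive weight. So in (a) the fields cannot be arbitrary tensors.
\item For a circle valued field on Minkowski space, vanishing near spatial infinity, the lagrangian $\frac12e^\phi\,\partial^\mu\phi\,\partial_\mu\phi$ defines a bracket through the unique lift of $\phi$ to $\R$ that vanishes there. Its multiplier is not single valued on $J^1E$. So $\Uc_\phi$ cannot always be all of $\Uc$.
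\end{itemize}
\end{rmk}

\section{Conclusions and Outlook}

The results of~\cite{FR,FS} lead from a lagrangian, through its multisymplectic form, to a covariant and causal Poisson bracket. For the systems considered here, we have shown that this path can be reversed. Such a bracket, if nondegenerate, determines an Euler--Lagrange expression, and hence local first order lagrangians up to null lagrangians. The exterior derivative of the Krupka--Betounes form of a first order lagrangian depends only on its Euler--Lagrange expression~\cite{Kr,Be}. The bracket therefore also determines a closed $(n+1)$-form on $\Uc_\phi$.

In particular, suppose a regular lagrangian system of the kind studied in~\cite{FS} falls under Theorem~\ref{thm:unique}. Then the relation found there between functional and multisymplectic brackets holds, up to normalization, for every bracket satisfying our hypotheses. There is also a consequence for quantization. If the classical limit of the commutator of a local quantum field theory exists as a smooth nondegenerate bracket, it is causal, and under any of the conditions (a)--(d) it can only be a Peierls--De\,Witt bracket.

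Three cases are not settled by our arguments. In gauge theories, (H1) fails, and the question should be posed for gauge invariant observables. For fields with spin, covariance alone allows brackets of positive weight; Theorem~\ref{thm:local} and Lemma~\ref{lem:three} still apply to them and provide a starting point for a classification. Finally, in two dimensions both the finite type property and the argument with disjoint arcs break down, and we do not know whether a nondegenerate causal bracket must depend locally on the fields.

\end{document}
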